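# Higher-order glass singularities of facilitated spin mixtures in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct facilitated spin mixtures on the square lattice, with constraints of bounded range and trivial thermodynamics, whose fraction of frozen spins has exactly the singularities of the Bethe lattice mixtures. In particular, the $F_{12}$ scenario of mode-coupling theory occurs in two dimensions: a hybrid transition line with $\beta=1/2$ joins tangentially a continuous line with $\beta=1$. The constraints are laid out by a quenched hierarchical matrix whose law is translation invariant. Relaxation is slower than on the tree. The critical decay is logarithmic, and the logarithm of the relaxation time diverges as $(T-T_c)^{-1/2}$ at the hybrid line. All these statements are proved.

---

Mode-coupling theory (MCT) describes vitrification as a bifurcation, and so predicts a hierarchy of glass singularities [1]. In the $F_{12}$ scenario, a line on which the non-ergodicity parameter jumps and then grows as a square root merges with a line of continuous transitions. Such bifurcations are usually regarded as mean-field artefacts, which a finite-dimensional system with local dynamics can at best approximate.

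Facilitated spin models [2] are a convenient testing ground, because their arrest is governed by bootstrap percolation [3,4]. Building on Ref. [5], Sellitto, De Martino, Caccioli and Arenzon showed that mixtures with random facilitation realize the $F_{12}$ scenario on the Bethe lattice [6]. Glass-glass transitions and swallowtails were then found on the same lattice [7]. Its dynamical exponents and their corrections have been derived under a hierarchy assumption [8], and there are rigorous bounds on relaxation times for trees [9].

Ref. [6] suggested that the scenario might extend to finite dimensions, but the later evidence is not encouraging. The Spiral model has a discontinuous transition in $d=2$, though its mechanism is unrelated to the MCT bifurcation [10]. Simulations of $k$-core percolation in $d=4$ show a jump without a square root [11]. For the mixture on the square lattice, the apparent tricritical point drifts towards the pure model as the size grows [12]. A loop expansion indicates that the hybrid transition does not survive on homogeneous finite-dimensional lattices [13]. We know of no finite-dimensional model with constraints of bounded range in which the bifurcation has been established.

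Here we give one, for every mixture on $k$ branches. The spins are placed in a hierarchy of channels, so that each spin can influence only finitely many others and no mobile droplet can invade the sample. Hierarchical invariant graphs have been used to build counterexamples in ordinary percolation [14], and carrying a signal along a redundant bundle of noisy elements goes back to von Neumann [15]. The task here is to fit the whole tree recursion into the plane, at bounded range and in a uniform field, accurately enough to keep its singularities.

*The model.* Spins $\sigma_i=\pm1$ on $\mathbb Z^2$ have Hamiltonian $\mathcal H=-\frac12\sum_i\sigma_i$. In equilibrium they are independent, and up with probability $p=1/(1+e^{-1/T})$. A spin flips at rate $\min\{1,e^{-\sigma_i/T}\}$ whenever its constraint holds. No constraint involves the spin itself, so detailed balance is satisfied.

Fix $k\ge2$, corresponding to Bethe connectivity $z=k+1$, and a facilitation distribution $P(f)$ on $\{1,\dots,k\}$. Set
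$$R=32,\qquad B=2k^2,\qquad w_n=K(n+1),$$
where the even integer $K$ depends only on $k$ and is chosen below. The matrix is made of strips, lanes and nodes.

An *$n$-interval* of $\mathbb Z$ consists of $B$ consecutive $(n-1)$-intervals (none if $n=0$), followed by $k^n$ *slots* of level $n$. Each slot has length $2w_n+2$, and its *axis* is at distance $w_n$ from its first site. The slots are labelled by the words of $n$ letters from $\{1,\dots,k\}$. The length of an $n$-interval obeys
$$\ell_n=B\ell_{n-1}+k^n(2w_n+2),$$
so $\ell_n/B^n$ increases to a finite limit. Placing the origin uniformly in an $N$-interval and letting $N\to\infty$ therefore gives a translation-invariant nested family of intervals. In it, $n$-intervals have density proportional to $B^{-n}$.

We take independent copies of this family on the two coordinate axes. For even $n$, each level-$n$ slot of the vertical coordinate defines a horizontal *strip* of half-width $w_n$ around its axis. For odd $n$, the level-$n$ slots of the horizontal coordinate define vertical strips. Strips inherit the labels of their slots, and parallel strips are disjoint.

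Take a strip with label $\alpha$ and level $n-1$, an $n$-interval along it, and a letter $j$. Let $a$ be the point of the strip's axis at the start of the interval. Let $b$ be the point where this axis meets the axis of the strip $\alpha j$ belonging to the interval. The *lane* with label $\alpha j$ and level $n$ is the union of all paths from $a$ to $b$ inside the strip, each step going one unit forward and one unit to either side. All offsets are even, so such paths exist. Every point of a lane carries its own *block* of $R$ spins. The block at $b$ is the *node* of the lane. A *column* is a cross-section of the lane.

The node lies on the axis of the strip $\alpha j$, and hence on the axes of $k$ lanes $\alpha j1,\dots,\alpha jk$ of level $n+1$. In each of them we single out one spin of the block at that point. These $k$ spins are the *taps* of the node. A tap in a lane of level $n$ sits on a slot of level $n-2$. By the order of the slots, it is at least $2^{n-2}$ steps from both ends of its lane.

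The constraints are as follows.

* Each node draws a quenched facilitation $f$ from $P$, independently. Its spins may flip when at least $f$ of its $k$ taps are down.
* Any other spin of a lane may flip when all spins in its forward neighbouring blocks are down. Except at $a$, it may also flip when all spins in its backward neighbouring blocks are down.

The second rule is the two-sided oriented percolation rule that also appears in the Spiral model [10].

Each point carries at most $2kR$ spins. We replace it by a square with at least that many sites ($14\times14$ for $k=3$), shift the grid of squares uniformly, and leave unused spins unconstrained. This gives one spin per site of $\mathbb Z^2$, constraints of bounded range, and a translation-invariant law.

A spin is *frozen* if no finite sequence of allowed flips can satisfy its constraint. The non-ergodicity parameter $\Phi$ is the probability that a given spin is frozen.

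*Exact results.* Let $F(x_1,\dots,x_k)$ be the probability, averaged over $f$, that at least $k-f+1$ of $k$ independent events of probabilities $x_j$ occur. Write $F(x)=F(x,\dots,x)$. The cavity equation of the Bethe mixture is $X=pF(X)$ [5,6].

**Result 1.** *There is a smooth function $\pi(p)$ on $[\frac12,1]$, with $0.99p<\pi\le p$, $\pi'>0$ and $\pi(1)=1$, and a continuously differentiable function $\Psi(\xi,p,P)$, such that for all $T>0$*
$$\Phi=\Psi(X,p,P),\tag{1}$$
*where $X$ is the largest solution in $[0,1]$ of*
$$X=G(X)\equiv\pi(p)F(X).\tag{2}$$
*The function $\Psi$ vanishes at $\xi=0$ and is strictly increasing along the fixed points of $G$. Moreover, $\partial_\xi\Psi>0$ at $\xi=X$ whenever $G'(X)=1$.*

The phase diagram is thus that of the Bethe lattice, with $p$ replaced by $\pi(p)$. The two order parameters are positive together and jump together. At a bifurcation with $X-X_c\propto|T-T_c|^\beta$, $\Phi$ has the same exponent. Indeed, the explicit dependence of $\Psi$ on $p$ contributes only $O(|T-T_c|)$, and nothing to leading order when $X_c=0$.

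The proof has four steps. Below, $C$ and $c$ are positive constants that do not depend on the level.

*i) Reduction to a tree.* Call a block *open* if it contains an up spin. It is closed with probability $\delta=(1-p)^R\le2^{-32}$.

If a node is not frozen, it can be emptied (turned down), and then so can its whole lane, column by column. If it is frozen, the up spins that must stay up in the lane are those of the node and those on open paths from $a$ to $b$. Such a path supports itself. Any other block lacks an open connection to one of the ends, and can be emptied starting from that side.

Following the taps from a node with label $\alpha$, one meets exactly one lane for each word extending $\alpha$. Different branches therefore involve disjoint spins and are independent. Fix the matrix, and let $x_u$ be the probability that a tap $u$ is up and frozen. If $u_1,\dots,u_k$ are the taps of the node ending its lane, then
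$$x_u=\omega_uF(x_{u_1},\dots,x_{u_k}),\qquad \omega_u=p(1-\delta)^2\gamma(a,u)\gamma(u,b).\tag{3}$$
Here $\gamma(y,y')$ is the probability of a path from $y$ to $y'$ whose intermediate blocks are open.

Let $x_u^N$ be the same probability when all nodes of level $N$ are held fixed. It solves (3) with the value 1 at level $N+1$. Since only finite sequences of flips count, $x_u^N\downarrow x_u$.

*ii) Transmission through a lane.* Let $\theta_m$ be the probability of an $m$-step path from a given point of the unrestricted oriented lattice, with all $m$ new blocks open. Let $\theta=\lim_m\theta_m$. We compare $\gamma$ with $\theta^2$ by a contour argument of standard type [16].

Let $y,y'$ lie at even distance $\ell$ on the axis of a strip of half-width $w$. Let $D$ be the planar graph formed by the paths between them. Call an edge *blocked* if it points into a closed block other than $y'$. Suppose there is no connection, and let $U$ be the set reached from $y$ along unblocked edges. The edges between $U$ and the component of $y'$ in $D\setminus U$ form a minimal cut. Its dual is a self-avoiding path with steps $(\pm1,\pm1)$, running from below $D$ to above $D$ with $U$ on its left. Each upward step crosses an edge leaving $U$, which is blocked. We call such a dual path a *barrier*.

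A barrier starts at some height $-h<0$ and ends at positive height. It therefore has more than $h$ steps, and at least half of them go up. At most two edges point into each block. The probability that a barrier of at least $j$ steps starts at a given dual site is thus at most
$$\sum_{i\ge j}4^i\delta^{i/4}\le2\cdot64^{-j}.$$
There are at most $\ell$ starting sites. Those with $h<w$ lie at longitudinal distance $h-1$ from $y$ or from $y'$.

Let $m\le w$ and $\ell>2m$. A connection requires open $m$-step paths forward from $y$ and backward from $y'$. These are independent events of probability $\theta_m$. If both occur, any barrier has more than $m/2$ steps, since a shorter one would stay within distance $m$ of one end and cut the corresponding path. Hence
$$0\le\theta_m^2-\gamma(y,y')\le2\ell\,8^{-m}.\tag{4}$$
Taking $w=m+1$ and $\ell=2m+4$ gives $0\le\theta_m^2-\theta_{m+1}^2\le C4^{-m}$. Taking $w=m$ and $\ell=2m+2$, summing over starting sites and letting $m\to\infty$ gives
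$$\theta^2\ge1-4\sum_{h\ge1}64^{-h-1}>0.999.$$

Derivatives are controlled by Markov's inequality: a polynomial $g$ of degree $d$ obeys $\max|g'|\le4d^2\max|g|$ on $[\frac12,1]$. Since $\theta_m$ has degree $O(m^2)$ in $p$, the limit $\theta^2$ is smooth and $\|\theta_m^2-\theta^2\|_{C^1}\le C2^{-m}$. We define
$$\pi(p)=p(1-\delta)^2\theta^4.\tag{5}$$
It has the stated properties, because $\pi/p$ is nondecreasing and exceeds $0.99$. It does not depend on $K$.

At level $n$, $\omega_u$ is a polynomial of degree $O(nB^n)$. For large $n$ we can apply (4) with $m=w_{n-1}=Kn$, and Markov's inequality gives $\|\omega_u-\pi\|_{C^1}\le Cn^2B^{3n}2^{-Kn}$. So, for any prescribed $A$, choosing $2^K>AB^3$ ensures
$$\|\omega_u-\pi\|_{C^1}\le CA^{-n}.\tag{6}$$
The finitely many lower levels are absorbed in $C$.

*iii) Solution of the recursion.* On the unit cube, each partial derivative of $F$ lies in $[0,1]$. For $A\ge2k$ the errors (6) therefore add up geometrically. The solution of (3) with value $\xi\in[0,1]$ at level $N+1$ satisfies, at level $n$,
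$$\big|x_u(N,\xi)-G^{N+1-n}(\xi)\big|\le CA^{-n},\tag{7}$$
where $G^j$ is the $j$th iterate. Since $G^j(1)\downarrow X$, this gives $|x_u-X|\le CA^{-n}$.

To isolate the dependence on $X$, treat $\xi$ as a free variable. Set $h_u^N=\xi$ at level $N+1$ and, below it,
$$h_u^N=\omega_uF(h^N_{u_1},\dots,h^N_{u_k})+\xi-G(\xi).\tag{8}$$
We use the $C^1$ norm in $(\xi,p,P)$. For large $n$ we have $\|\omega_u\|\le\|\pi\|+1$. The map $h\mapsto\omega_uF(h)$ is then Lipschitz on the unit ball around $(\xi,\dots,\xi)$, with a constant $\Lambda$ depending only on $k$. We now fix $A=\max\{2\Lambda,B^4\}$, and then $K$.

Let $e_n$ be the largest value of $\|h_u^N-\xi\|$ at level $n$. As long as $e_{n+1}\le1$, we have $e_n\le\Lambda e_{n+1}+CA^{-n}$. By induction, $e_n\le2CA^{-n}\le1$ above some fixed level. The same Lipschitz bound gives
$$\|h_u^{N+1}-h_u^N\|\le C\Lambda^{N-n}A^{-N}.$$
The remaining levels add a fixed number of polynomial operations. Thus $h_u^N$ converges in $C^1$ to a function $h_u$, bounded in $C^1$ uniformly in $u$, and $\|h_u-\xi\|\le CA^{-n}$.

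At $\xi=X$ the added term in (8) vanishes. Then $h_u(X)$ and $x_u$ are two solutions of (3) in $[0,1]$, both within $CA^{-m}$ of $X$ at every level $m$. At level $n$ they differ by at most $Ck^{m-n}A^{-m}$, which tends to zero as $m\to\infty$. Hence $x_u=h_u(X)$.

*iv) Average over the lattice.* A spin $s$ of a lane can be frozen only if the node is. Given that, it is frozen with a probability $c_s(p)$ determined by the spins of the lane alone. Equation (1) therefore holds with
$$\Psi(\xi,p,P)=\mathbb E\big[c_s(p)\,F(h_{u_1},\dots,h_{u_k})\big].$$
The average is over the matrix, $s$ is the spin at the origin, and $u_1,\dots,u_k$ are the taps of its node. For node spins $c_s=1$, and for unconstrained spins $c_s=0$.

By Cauchy–Schwarz, the probability of an event involving $S$ spins has derivative at most $\sqrt{S/p(1-p)}$. A lane of level $n$ has $S=O(nB^n)$ spins, and the origin belongs to such a lane with probability $O(n(k/B)^n)$. Since $B>k^2$, the sum over levels of the differentiated terms converges. So $\Psi$ is $C^1$ for $p<1$.

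At $\xi=0$ all $h_u$ vanish, so $\Psi=0$. If $\xi<\xi'$ are fixed points of $G$, monotonicity of (3) gives $h_u(\xi)\le h_u(\xi')$. Nodes of high level then contribute a positive difference to $\Psi$, since $F(\xi)<F(\xi')$.

Finally, suppose $G'(X)=1$. Differentiating (8) gives
$$\partial_\xi h_u=\sum_j\omega_u\,\partial_jF\;\partial_\xi h_{u_j}.$$
These derivatives are close to 1 at high levels, and hence nonnegative at all levels. Nodes of high level have $\partial_\xi F(h)$ close to $F'(X)=1/\pi>0$, so $\partial_\xi\Psi>0$. This proves Result 1.

For the mixture of Ref. [6] without $f=4$ spins, take $k=3$, $P(2)=1-q$ and $P(3)=q$. Then
$$F(x)=3qx+3(1-2q)x^2-(2-3q)x^3.$$
Maximizing $F(x)/x$ locates the transition at $\pi(p_c)=\pi_c(q)$, where
$$\pi_c(q)=\begin{cases}\dfrac{4(2-3q)}{3(3-4q)}, & 0\le q\le\frac12,\\[2mm] \dfrac1{3q}, & \frac12<q<\frac23.\end{cases}\tag{9}$$
The two branches have the same value and slope at $q=\frac12$. For $q\le\frac12$, with $X_c=3(1-2q)/[2(2-3q)]$,
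$$G(x)-x=-\pi x\Big[\frac1\pi-\frac1{\pi_c}+(2-3q)(x-X_c)^2\Big].\tag{10}$$
For $q>\frac12$, $X$ leaves zero linearly.

By Result 1, $\Phi=0$ for $T>T_c(q)$. As $\epsilon=T_c-T\downarrow0$,
$$\Phi-\Phi_c\propto\begin{cases}\epsilon^{1/2}, & q<\frac12\quad(\Phi_c>0),\\ \epsilon^{1/2}, & q=\frac12\quad(\Phi_c=0),\\ \epsilon, & q>\frac12\quad(\Phi_c=0).\end{cases}$$
The jump vanishes at the endpoint as $\Phi_c\propto\frac12-q$. This is the $F_{12}$ scenario, now on the square lattice. Because $\Phi$ is linear in $X$ here, no third species is needed to obtain $\beta=1$. With $k=4$, the glass-glass lines and swallowtails of Ref. [7] carry over in the same way.

*Equilibrium dynamics.* Let $\phi(t)$ be the probability that a node spin has not flipped up to time $t$, averaged over nodes and disorder. Nodes of level $n$ enter with weight proportional to $(k/B^2)^n$. Let $\phi_\infty$ be the fraction of frozen nodes. It obeys Result 1, with the same proof. The symbol $\asymp$ means equality up to bounded positive factors. Constants may now depend on the critical point considered.

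**Result 2.** *At a critical point where $G(x)-x\asymp-(x-X)^r$ as $x\downarrow X$, with $r\ge2$,*
$$\phi(t)-\phi_\infty\asymp(\log t)^{-1/(r-1)}\qquad(t\to\infty).\tag{11}$$
*For the mixture (9) with $q<\frac12$, define $\tau$ in the liquid by $\phi(\tau)=\phi_\infty(T_c)/2$. Then, as $T\downarrow T_c$,*
$$\log\tau\asymp(T-T_c)^{-1/2}.\tag{12}$$

The critical decay is therefore of order $1/\log t$ on both lines and $(\log t)^{-1/2}$ at their endpoint. The reason is that a time $t$ suffices to relax of order $\log t$ levels. We prove this from both sides, using finite speed of propagation and canonical paths, two standard tools for facilitated models [17].

*i) Lower bound.* Suppose a node of level below $N$ would be frozen if the level-$N$ nodes were held fixed. If it flips, one of the up spins supporting it must have flipped earlier. The same holds for that spin, and so on back to a node of level $N$. This chain of distinct spins runs from a level-$N$ tap to its node, so it has at least $J=2^{N-2}$ steps.

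Each constraint involves at most $\Delta=\max\{4R,k\}$ spins, and the rates are at most 1. Such a chain occurs before time $t$ with probability at most $(\Delta t)^J/J!$. For $N=\lceil2\log_2t\rceil$ this is smaller than any power of $1/t$. Up to this error, $\phi(t)$ is at least the frozen fraction computed from $x_u^N$, with nodes of level $N$ or higher counted only if truly frozen.

*ii) Upper bound.* For large $N$ set
$$M=\big\lceil\tfrac34\log_BN\big\rceil,\qquad m=\lceil3\log_2N\rceil.$$
Lanes of level at most $M$ have fewer than $N$ spins. In higher lanes, the half-width is at least $m$ and taps are more than $2m$ steps from both ends. Also $A^{-M}\le N^{-3}$, and nodes above level $M$ have total weight $O(N^{-9/8})$.

We say that the lane of a tap $u$ is *cut* if $a$ or $b$ is closed, or if the following occurs.

* At levels up to $M$: one of the connections $a\to u$, $u\to b$ fails.
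* At levels above $M$: one of the four open $m$-step paths is missing, namely forward from $a$, backward from $u$, forward from $u$, or backward from $b$.

A tap is *releasable* if its lane is cut or its node is releasable. A node of level below $N$ is releasable if at least $f$ of its taps are down or releasable. Nodes of level $N$ are not releasable. None of these events involves the spin to be released.

Let $\tilde x_u\ge x_u$ be the probability that $u$ is up and not releasable. It obeys (3) up to level $M$. Above that level it obeys (3) with $\omega_u$ replaced by $p(1-\delta)^2\theta_m^4\le\pi+CN^{-3}$.

Let $\mathcal D$ be the Dirichlet form at fixed disorder, $\langle\cdot\rangle$ the equilibrium average, and $\nabla_sg$ the change of $g$ when $s$ is flipped. We claim that, for a tap or node spin $s$ with release event $E_s$,
$$\langle\mathbf 1_{E_s}(\nabla_sg)^2\rangle\le\kappa\,\mathcal D(g),\qquad\kappa\le e^{CN}.\tag{13}$$
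We call $\kappa$ the *cost*.

Consider paths of at most $J$ allowed flips, along which the configuration differs from the initial one only inside one of $J$ prescribed sets of at most $S$ spins. They cost at most $J^3e^{CS}$. Cauchy–Schwarz gives a factor $J$, each transition is used at most $J^22^S$ times, and equilibrium weights change by at most $e^{CS}$.

Suppose that a lane has an empty column ahead of $u$. We can *sweep* it towards $u$: empty the next column by the forward rule, restore the previous one by the backward rule, and repeat. The initial empty column is left as it is. Once the column next to $u$ is empty, we flip $u$ and undo the sweep. The reverse moves are allowed because none of them depends on $u$. Only two further columns are modified at any time. An empty column behind $u$ is used symmetrically.

There are now three ways to flip a releasable tap.

1. If the lane is cut at a level up to $M$, or a path from $u$ is missing, empty the open cluster on that side of $u$. Then flip $u$ and restore the cluster. This involves at most $N$ spins.
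2. If a higher lane is cut at $b$, empty the blocks within $m$ columns of $b$ that have no open connection to it. This involves $O(m^2)$ spins and produces an empty column. Sweep, flip $u$, and undo everything. A cut at $a$ is symmetric.
3. If the node is releasable, turn its $R$ spins down. Then sweep, flip $u$, undo the sweep, and restore the node.

At levels up to $N$, the moves inside the lane have $J\le e^{CN}$ and $S\le CN$, so they cost $e^{CN}$. The node flips in case 3 are made while at most $R+1$ spins of the lane are modified, and these do not affect the release event of the node. They cost a constant times the cost of the node.

Likewise, a node spin is flipped by turning down at most $k$ taps, flipping it, and restoring the taps. The largest cost at level $n$ thus obeys $\kappa_n\le C\kappa_{n+1}+e^{CN}$, which proves (13).

Now let $g(\sigma)$ be the probability that $s$ has not flipped by time $t$, multiplied by the indicator of $\sigma_s=1$ or of $\sigma_s=-1$. This function evolves under the self-adjoint semigroup killed when $s$ flips, so $\mathcal D(g)\le1/t$. Also $g^2\le(\nabla_sg)^2$. Hence
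$$\Pr(s\text{ has not flipped by }t)\le\Pr(E_s^c)+2\sqrt{\kappa/t}.$$
For $N=\lfloor c\log t\rfloor$ with $c$ small, the last term is at most $2t^{-1/4}$. Up to this error, $\phi(t)$ is at most the fraction of nodes that are not releasable.

*iii) Critical decay.* Put $d=N^{-1/(r-1)}$. On $[X,1]$ we have $x-G(x)\asymp(x-X)^r$, so $G^j(1)-X\asymp j^{-1/(r-1)}$. By (7), $x_u^N-x_u\asymp d$ at level $M+1$.

The perturbation $CN^{-3}$ is less than half of $x-G(x)$ when $x-X\ge d$. Hence $0\le\tilde x_u-x_u\le Cd$ at level $M+1$ as well.

Below this level, both differences propagate through (3) with nonnegative coefficients. By the mean value theorem and $G'(X)=1$, these coefficients sum to $1+O(A^{-n}+d)$ as long as the differences are $O(d)$. Since $Md\to0$ and $\sum_nA^{-n}<\infty$, the differences remain $O(d)$ at all levels. The difference $x_u^N-x_u$ also remains at least $cd$ down to some fixed level, whose nodes have positive weight.

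Nodes above level $M$ have weight $o(d)$. In both bounds $N\asymp\log t$, and (11) follows.

*iv) Relaxation time.* Let $\epsilon=T-T_c>0$. By (10), the orbit $G^j(1)$ stays above $X_c-\sqrt\epsilon$ for $j\le c\epsilon^{-1/2}$. It falls below any fixed $\xi>0$ within $C_\xi\epsilon^{-1/2}$ steps. The latter remains true under a perturbation $O(N^{-3})$ if $N\ge\epsilon^{-1/2}$.

Fix a large level $n$. For $N=\lfloor c\epsilon^{-1/2}\rfloor$, (7) gives $x_u^N\ge x_u(T_c)-\sqrt\epsilon-CA^{-n}$ at that level. Going down multiplies this discrepancy by at most $k^n$ and adds a term that vanishes with $\epsilon$. Both $(k/A)^n$ and the weight of the higher nodes are small. The lower bound then gives $\phi(t)>\phi_\infty(T_c)/2$ for $\log t\le c'\epsilon^{-1/2}$.

For $N=\lceil2C_\xi\epsilon^{-1/2}\rceil$ we have $\tilde x_u\le\xi$ at level $M+1$. Since $G(\xi)\le\xi$ and $F(0)=0$, (7) gives $\tilde x_u\le k^n(\xi+CA^{-n})$ at all levels up to $n$. Choosing $n$ large and then $\xi$ small, the upper bound gives $\phi(t)<\phi_\infty(T_c)/2$ for $\log t\ge C'\epsilon^{-1/2}$. This proves (12).

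*Conclusions.* The bifurcations of facilitated spin mixtures do not require a Bethe lattice or constraints of long range. On the square lattice, the frozen fraction can be a differentiable function of the Bethe order parameter. The hybrid line, the continuous line, their $F_{12}$ endpoint and the higher singularities then survive with their exponents, while the thermodynamics stays trivial.

The result has two limits. First, the matrix is designed for the purpose, is correlated over all distances, and makes the constraints directional. There is therefore no conflict with Ref. [13], and we do not settle whether the scenario can occur with periodic or uncorrelated disorder alone. Second, only the long-time limit follows MCT. The power laws in time found on the Bethe lattice [6,8] are replaced by (11) and (12), so in this model an exact MCT bifurcation coexists with a Vogel–Fulcher-like divergence. Whether some finite-dimensional model can also retain the MCT power laws remains open.

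---

[1] W. Götze, *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2009).

[2] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).

[3] J. Chalupa, P. L. Leath and G. R. Reich, J. Phys. C **12**, L31 (1979).

[4] M. Sellitto, G. Biroli and C. Toninelli, Europhys. Lett. **69**, 496 (2005).

[5] N. S. Branco, J. Stat. Phys. **70**, 1035 (1993).

[6] M. Sellitto, D. De Martino, F. Caccioli and J. J. Arenzon, Phys. Rev. Lett. **105**, 265704 (2010).

[7] M. Sellitto, arXiv:1206.2585 and arXiv:1301.7296.

[8] G. Perrupato and T. Rizzo, SciPost Phys. **18**, 020 (2025); G. Perrupato, V. Messina and T. Rizzo, arXiv:2612.18833.

[9] F. Martinelli and C. Toninelli, Ann. Appl. Probab. **23**, 1967 (2013); N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, arXiv:1211.5974.

[10] C. Toninelli, G. Biroli and D. S. Fisher, Phys. Rev. Lett. **96**, 035702 (2006); C. Toninelli and G. Biroli, arXiv:0709.0378.

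[11] G. Parisi and T. Rizzo, arXiv:cond-mat/0609777.

[12] D. Cellai, A. Lawlor, K. A. Dawson and J. P. Gleeson, arXiv:1106.1565.

[13] T. Rizzo, Phys. Rev. Lett. **122**, 108301 (2019).

[14] O. Angel and T. Hutchcroft, arXiv:1710.03003; D. Beringer, G. Pete and Á. Timár, Electron. J. Probab. **22**, no. 106 (2017).

[15] J. von Neumann, in *Automata Studies* (Princeton University Press, 1956).

[16] R. Durrett, Ann. Probab. **12**, 999 (1984).

[17] I. Hartarsky and C. Toninelli, *Kinetically constrained models*, arXiv:2412.13634.
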